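\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Information-based approach to the erasure of entanglement and other quantum resources}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coherence, irreality, and pure-state entanglement each equal the information that a system loses when a monitoring destroys them. Whether this picture extends to mixed-state entanglement, steering, and Bell nonlocality has remained open. We show that it does if the destruction is allowed a vanishing error. For a broad class of resource theories, and without catalysts, the minimal information flow per copy equals the minimal rate of noise that erases the resource. We then show that the error cannot be set to zero. There are states of arbitrarily large local dimension $D$ whose entanglement is erased by noise at rate $D^{-1/400}$, although every mixture of local unitaries that makes $n$ copies exactly separable removes information at least $10^{-4}\,n\ln D$. This disproves the conjecture of Groisman, Popescu, and Winter on entanglement erasure: their lower bound is always tight, whereas their upper bound can fail by an amount of the largest possible order. The same gap occurs for many-copy steering and Bell nonlocality.
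\end{abstract}

\section{Introduction}

A resource theory singles out certain states and operations as free and asks how far a given state is from being free~\cite{CG}. One way to answer is to destroy the resource and record the price. The price can be counted as the noise that has to be injected or as the information that the system loses.

Costa and Angelo~\cite{CA} proposed the second count as a unifying principle. Building on resource-destroying maps~\cite{LHL}, they expressed coherence, pure-state entanglement, discord, irreality~\cite{BA}, and realism-based nonlocality through the information that flows to an agent who monitors the system. For mixed-state entanglement they used a convex roof, for which no single monitoring was found. They left steering and Bell nonlocality for future work.

The first count goes back to Groisman, Popescu, and Winter~\cite{GPW}, who proved that the noise needed to erase all correlations is the mutual information. Analogous results hold for coherence~\cite{Singh} and asymmetry~\cite{Waka}. For entanglement, Ref.~\cite{GPW} bounds the noise rate from below by the minimal entropy increase that makes many copies \emph{approximately} separable, and from above by the one that makes them \emph{exactly} separable. Its authors conjectured that the two bounds coincide and called this a major open problem. Berta and Majenz~\cite{BM} and Anshu, Hsieh, and Jain~\cite{AHJ} later showed that the noise rate becomes the regularized relative entropy of entanglement if a separable catalyst is supplied. As noted in Ref.~\cite{BM}, this does not establish the conjectured entropy formula. The catalytic result has been extended to channels~\cite{LW}, and the same relative entropy was recently identified as a communication cost~\cite{TZW}. To our knowledge, the original conjecture has stayed open.

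Here we settle the conjecture and, with it, determine how far the information-flow picture reaches. We first prove that the noise cost equals the information flow at vanishing error, without assuming a resource-destroying map, a catalyst, or convexity (Result~1). This covers mixed-state entanglement, steering, and Bell nonlocality. We then construct states for which exact destruction requires a much larger flow (Result~2). The main tool is an inequality showing that local noise which strongly mixes a certain entangled state must also mix a certain separable one.

\section{Preliminaries}

\subsection{Resource theory}

Let $\mathcal H$ be finite dimensional and put $\ell=\ln\dim\mathcal H>0$. We write $\mu$ for the maximally mixed state of the system at hand. A resource theory specifies, for each $n$, a set $\mathcal F_n$ of free states on $\mathcal H^{\otimes n}$ and a group $\mathcal U_n$ of unitaries preserving it. We assume that
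\begin{enumerate}
\item[(i)] $U\otimes U'\in\mathcal U_{n+n'}$ whenever $U\in\mathcal U_n$ and $U'\in\mathcal U_{n'}$;
\item[(ii)] some finite mixture of unitaries from $\mathcal U_1$ sends every state to $\mu$;
\item[(iii)] $\mu\in\mathcal F_1$, and $\sigma\in\mathcal F_n$ implies $\sigma^{\otimes L}\otimes\mu^{\otimes j}\in\mathcal F_{nL+j}$ for all $L\geq1$ and $j\geq0$.
\end{enumerate}
For entanglement, $\mathcal F_n$ is the set of separable states and $\mathcal U_n$ consists of the products $U_{\mathcal A}\otimes U_{\mathcal B}$, each factor acting jointly on all the copies held by one party.

By a \emph{monitoring} we mean a map
\begin{equation}
\Lambda(\xi)=\sum_{i=1}^N p_i\,U_i\,\xi\,U_i^\dagger,\qquad U_i\in\mathcal U_n,
\label{mon}
\end{equation}
with probabilities $p_i$. For entanglement these are the coordinated local unitary randomizing maps of Ref.~\cite{GPW}. The unrevealed measurement $\Phi_A(\xi)=\sum_aA_a\xi A_a$ of a local observable $A=\sum_a aA_a$ is a uniform mixture of local phase unitaries. Hence \eqref{mon} includes the maps $(1-\epsilon)\,\mathrm{id}+\epsilon\,\Phi_A$ of Ref.~\cite{CA} and all their compositions and mixtures. Observables are taken to be nondegenerate.

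\subsection{Information flow and noise cost}

The information of a state $\xi$ on $\mathcal H^{\otimes n}$ is $I(\xi)=n\ell-S(\xi)$, with $S$ the von Neumann entropy~\cite{HHO}. The \emph{flow} $I(\xi)-I(\Lambda(\xi))$ equals the conditional information gained by the agent who implements $\Lambda$~\cite{CA}.

Call $\Lambda$ \emph{$\varepsilon$-destroying} for $\rho^{\otimes n}$ if $\|\Lambda(\rho^{\otimes n})-\sigma\|_1\leq\varepsilon$ for some $\sigma\in\mathcal F_n$. Among such monitorings, let $N_n^\varepsilon$ be the least number of terms and $\Delta_n^\varepsilon$ the infimum of the flow. We define the noise cost, the flow at vanishing error, and the exact flow by
\begin{equation}
\mathcal R(\rho)=\sup_{\varepsilon>0}\limsup_{n\to\infty}\frac{\ln N_n^\varepsilon}{n},\qquad
\mathcal I(\rho)=\sup_{\varepsilon>0}\limsup_{n\to\infty}\frac{\Delta_n^\varepsilon}{n},\qquad
\mathcal I_0(\rho)=\inf_n\frac{\Delta_n^0}{n}.
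\label{defs}
\end{equation}
The last infimum is also a limit, since by (i)--(iii) an exact monitoring can be repeated on blocks while the leftover copies are depolarized. Thus $\mathcal I\leq\mathcal I_0$. The maximally destroying monitorings of Ref.~\cite{CA} have $\varepsilon=0$. For entanglement, $\mathcal R$ is the entanglement erasure of Ref.~\cite{GPW}, and the conjecture in Sect.~III\,A of that paper says that the approximate and exact flows agree, so that $\mathcal R=\mathcal I_0$.

We use the standard bounds~\cite{Wilde}
\begin{gather}
\sum_ip_iS(\xi_i)\leq S\Big(\sum_ip_i\xi_i\Big)\leq\sum_ip_iS(\xi_i)-\sum_ip_i\ln p_i,\label{mix}\\
|S(\xi)-S(\xi')|\leq\tfrac12\|\xi-\xi'\|_1\,n\ell+\ln2,\label{fannes}
\end{gather}
as well as $S(\xi)\geq-\ln\Tr\xi^2$. By \eqref{fannes}, $\mathcal I$ is unchanged if the entropy is evaluated on the nearby free state, as is done in Ref.~\cite{GPW}. The binary entropy is denoted by $h$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$.

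\section{Unifying perspective}

We begin with an identity that holds for all resources and then ask, for particular ones, whether the error can be removed.

\subsection{Noise cost as an information flow}

\textbf{Result 1.} \emph{In every resource theory satisfying} (i)--(iii), \emph{and for every state $\rho$,}
\begin{equation}
\mathcal R(\rho)=\mathcal I(\rho).
\end{equation}
\emph{The identity also holds with $\liminf$ in place of $\limsup$ on both sides.}
\medskip

The bound \eqref{mix} gives $\Delta_n^\varepsilon\leq\ln N_n^\varepsilon$, so $\mathcal I\leq\mathcal R$. For the reverse inequality we adapt the covering argument~\cite{AW} that Ref.~\cite{GPW} applies to exact monitorings. The additional observation is that a number of repetitions \emph{independent of the block length} suffices, so the accumulated error stays under control.

Fix $\varepsilon,\delta\in(0,1)$ and choose $L$ so large that $\eta=4\ell^2/(L\delta^2)$ obeys $6\sqrt\eta\leq\varepsilon/4$. For all large $n$ there is an $\varepsilon/(2L)$-destroying monitoring $\Lambda$ with flow at most $n(\mathcal I+\delta)$. Put $\alpha=\rho^{\otimes nL}$ and $\beta=\Lambda^{\otimes L}(\alpha)$. By (iii), $\beta$ is within $\varepsilon/2$ of a free state, and
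\[
S(\beta)-S(\alpha)\leq nL(\mathcal I+\delta).
\]

Take any state on $\mathcal H^{\otimes n}$ and draw its eigenvalue $\lambda_x$ with probability $\lambda_x$. Then $\Pr[-\ln\lambda_x>n\ell+t]\leq e^{-t}$, so the variance of $-\ln\lambda_x$ is at most $(n\ell+\sqrt2)^2\leq4n^2\ell^2$ for large $n$. Let $\alpha'$ be $\alpha$ with all eigenvalues above $e^{-S(\alpha)+nL\delta}$ set to zero. Let $Q$ project onto the eigenspaces of $\beta$ with eigenvalue at least $e^{-S(\beta)-nL\delta}$. Both states are $L$-fold tensor powers, so Chebyshev's inequality gives
\[
\Tr(\alpha-\alpha')\leq\eta,\qquad \Tr[(1-Q)\beta]\leq\eta .
\]

Draw $U$ from the ensemble defining $\Lambda^{\otimes L}$ and set $Y=QU\alpha'U^\dagger Q$. The gentle-measurement bound $\|\xi-Q\xi Q\|_1\leq2\sqrt{\Tr[(1-Q)\xi]}$~\cite{Wilde} and concavity of the square root yield $\E\|U\alpha U^\dagger-Y\|_1\leq2\sqrt\eta+\eta\leq3\sqrt\eta$. For $N$ independent draws, the Cauchy--Schwarz inequality gives
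\[
\E\Big\|\frac1N\sum_iY_i-\E Y\Big\|_1\leq\Big(\frac{\Tr Q\;\E\|Y\|_2^2}{N}\Big)^{1/2}\leq\Big(\frac{e^{S(\beta)-S(\alpha)+2nL\delta}}{N}\Big)^{1/2}.
\]
With $N=\lceil e^{nL(\mathcal I+4\delta)}\rceil$, some realization therefore satisfies
\[
\Big\|\frac1N\sum_iU_i\alpha U_i^\dagger-\beta\Big\|_1\leq6\sqrt\eta+e^{-nL\delta/2}\leq\frac\varepsilon2
\]
for large $n$. This is an $\varepsilon$-destroying monitoring on $nL$ copies. Up to $L-1$ further copies can be depolarized by (ii), which multiplies $N$ by a bounded factor. Hence $\mathcal R\leq\mathcal I+4\delta$ for every $\delta$. The same argument along a subsequence of block lengths proves the $\liminf$ version. \hfill$\square$

\subsection{Coherence, irreality, and discord}

Suppose that $\mathcal F_n$ is the union of the fixed-point sets of a family of idempotent monitorings $\Phi$, and that the family is closed under conjugation by $\mathcal U_n$. Then the error plays no role:
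\begin{equation}
\mathcal R(\rho)=\mathcal I_0(\rho)=\lim_{n\to\infty}\frac1n\inf_\Phi\big[I(\rho^{\otimes n})-I(\Phi(\rho^{\otimes n}))\big].
\label{easy}
\end{equation}
Each $\Phi$ destroys the resource exactly, so the infimum bounds $\Delta_n^0$ from above. Conversely, let $\xi=\Lambda(\rho^{\otimes n})$ be within $\varepsilon$ of a state fixed by $\Phi$. Then $\|\Phi(\xi)-\xi\|_1\leq2\varepsilon$, and \eqref{fannes} and \eqref{mix} give
\[
S(\xi)+\varepsilon n\ell+\ln2\geq S(\Phi(\xi))\geq\sum_ip_iS\big(\Phi(U_i\rho^{\otimes n}U_i^\dagger)\big)\geq\inf_{\Phi'}S(\Phi'(\rho^{\otimes n})).
\]
Together with Result~1, this proves \eqref{easy}.

For coherence and irreality, take the unitaries that permute the product eigenbasis of $A$ up to phases, tensored with arbitrary unitaries on $\mathcal B$. The family has the single member $\Phi_A^{\otimes n}$, and \eqref{easy} becomes the formula $I(\rho)-I(\Phi_A(\rho))$ of Ref.~\cite{CA}. For one-way and symmetric discord, take local unitaries and the maps $\Phi_A$ or $\Phi_A\Phi_B$ for arbitrary local observables on $n$ copies. Then \eqref{easy} is the corresponding regularized information deficit~\cite{H05}.

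\subsection{Entanglement}
\label{sec:ent}

For entanglement the conclusion \eqref{easy} fails. Let $E_F$ denote the entanglement of formation~\cite{BDSW}.
\medskip

\noindent\textbf{Result 2.} \emph{For arbitrarily large $D$ there is a state $\rho$ on $\mathbb C^D\otimes\mathbb C^D$ such that}
\begin{equation}
\mathcal R(\rho)=\mathcal I(\rho)\leq D^{-1/400},\qquad E_F(\rho)\leq D^{-1/400},\qquad \mathcal I_0(\rho)\geq10^{-4}\ln D .
\label{main}
\end{equation}

An unrevealed local measurement is a mixture of $D$ unitaries and leaves a separable state. Thus $\mathcal I_0\leq\ln D$ always, and the gap in \eqref{main} has the largest possible order. The constants have not been optimized.

\paragraph{The states.}
Fix $d=10^8$ and call a system $\mathbb C^d\otimes\mathbb C^d$ a \emph{pair}. Let $\Psi$ be the projector onto $d^{-1/2}\sum_a|aa\rangle$. Let $A$ and $A'$ be observables of the first party that are diagonal in the computational and Fourier bases, respectively. The states $\chi=\Phi_A(\Psi)$ and $\chi'=\Phi_{A'}(\Psi)$ are separable and have rank $d$, while $\Phi_A\Phi_{A'}(\Psi)=\mu$. Define
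\begin{equation}
\tau=\Big(1-\frac1d\Big)\frac{\chi+\chi'}{2}+\frac{\mu}{d},\qquad
\omega=\frac{15\,\Psi+\chi+\chi'+\mu}{18}.
\end{equation}
Since $\Phi_A$ and $\Phi_{A'}$ are mixtures of Weyl unitaries, all these states are diagonal in the generalized Bell basis. The state $\tau$ is separable, and
\begin{equation}
\omega\leq d^3\tau,\qquad S(\tau)\leq\ln(2d)+\frac{\ln d}{d}+h(1/d)\leq\ln(2d)+10^{-6}.
\label{tau}
\end{equation}
The first bound holds because all eigenvalues of $\tau$ are at least $d^{-3}$, and the second follows from \eqref{mix}. For a large integer $k$, set
\begin{equation}
\rho=(1-p)\,\tau^{\otimes k}+p\,\omega^{\otimes k},\qquad p=e^{-k/20},\qquad D=d^k.
\label{rho}
\end{equation}
Thus $n$ copies of $\rho$ consist of $m=kn$ pairs. Convexity gives $E_F(\rho)\leq pk\ln d$. Because $\ln d<18.5$, both $pk\ln d$ and $kh(p)$ are below $D^{-1/400}$ for large $k$.

\paragraph{Destruction with vanishing error.}
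We show that $\mathcal I(\rho)\leq kh(p)$. Let both parties apply the same uniformly random permutation to the $m$ pairs, and call this monitoring $\Lambda_{\rm sym}$. Hiding entangled systems among separable ones is also the mechanism of convex splitting~\cite{ADJ,BM,AHJ}. Here the separable systems come from $\rho$ itself.

Write $\tau_q=(1-q)\tau+q\omega$ for real $q$. Every pair of $\Lambda_{\rm sym}(\rho^{\otimes n})$ has marginal $\tau_p$. Subadditivity and \eqref{mix} give
\begin{equation}
S(\Lambda_{\rm sym}(\rho^{\otimes n}))-nS(\rho)\leq m\big[S(\tau_p)-(1-p)S(\tau)-pS(\omega)\big]\leq nk\,h(p).
\label{symflow}
\end{equation}

It remains to show that the output approaches a separable state. The state $\mu$ is interior to the separable set~\cite{ZHSL}, and therefore so is $\tau$. Choose $q_0\in(0,1)$, independent of $k$, such that $\tau_q$ is a separable state for $|q|\leq q_0$. We have $\rho=\E\,\tau_q^{\otimes k}$, where $q\in\{0,1\}$ has mean $p$. Let $\tilde q$ take the values $p\pm\sqrt{p(1-p)}$ with equal probabilities, so that $q$ and $\tilde q$ have the same first two moments. For large $k$ we have $|\tilde q|<q_0$, and $\tilde\rho=\E\,\tau_{\tilde q}^{\otimes k}$ is separable.

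With $\nu=\tau_{-q_0}$ one has
\[
\tau_q=(1-x_q)\,\nu+x_q\,\omega,\qquad x_q=\frac{q+q_0}{1+q_0}.
\]
This expresses $\rho$ and $\tilde\rho$ as mixtures of tensor products of $\nu$ and $\omega$. Let $K$ and $\tilde K$ count the factors $\omega$ in the two mixtures. Since $\E K=k\,\E x_q$ and $\E K(K-1)=k(k-1)\,\E x_q^2$, and likewise for $\tilde K$, the two counts have the same mean and variance. Each takes every value in $\{0,\dots,k\}$ with positive probability.

Let $P_n$ and $\tilde P_n$ be the distributions of the sums of $n$ independent copies of $K$ and of $\tilde K$. Gnedenko's local limit theorem~\cite{Petrov} applies to independent, identically distributed integer variables of finite variance and lattice span one. It states that the point probabilities of their sum differ from the Gaussian density with the same mean and variance by $o(n^{-1/2})$, uniformly. Thus $\sup_t|P_n(t)-\tilde P_n(t)|=o(n^{-1/2})$. By Chebyshev's inequality, both distributions have mass $O(c^{-2})$ outside a common interval of length $c\sqrt n$. Letting $n\to\infty$ and then $c\to\infty$ shows that $\sum_t|P_n(t)-\tilde P_n(t)|\to0$.

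The image under $\Lambda_{\rm sym}$ of a tensor product of $\nu$'s and $\omega$'s depends only on the number of $\omega$'s. Consequently
\begin{equation}
\big\|\Lambda_{\rm sym}(\rho^{\otimes n})-\Lambda_{\rm sym}(\tilde\rho^{\otimes n})\big\|_1\leq\sum_t|P_n(t)-\tilde P_n(t)|\longrightarrow0 .
\end{equation}
The second state is separable. With \eqref{symflow} and Result~1, this proves the first claim in \eqref{main}.

\paragraph{A purity inequality.}
Permutations leave the rare component $\omega^{\otimes m}$ of $\rho^{\otimes n}$ untouched, whereas an exact monitoring has to degrade it. We now show that local unitaries cannot do so while sparing $\tau^{\otimes m}$. \emph{For every $m$ and every mixture $\Lambda$ of local unitaries on $m$ pairs,}
\begin{equation}
\Tr\big[\Lambda(\tau^{\otimes m})^2\big]\leq\frac{e^{-0.0028\,m}}{(2d)^m}\,\Big(d^m\Tr\big[\Lambda(\omega^{\otimes m})^2\big]\Big)^{1/100}.
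\label{purity}
\end{equation}

The proof combines the two-constants estimate of complex analysis with the norms familiar from the realignment criterion~\cite{Rudolph,ChenWu}. For a bipartite operator $X$, let $\|X\|_{(1)}$ be the sum of its operator-Schmidt coefficients and $\|X\|_{(\infty)}$ the largest one. These are the trace norm and the operator norm of the realigned matrix. They are multiplicative under tensor products and satisfy
\begin{equation}
|\Tr(X^\dagger X')|\leq\|X\|_{(1)}\|X'\|_{(\infty)} .
\label{holder}
\end{equation}
Both are invariant under local unitaries, so neither increases under $\Lambda$.

For complex $z$, consider the operator on one pair
\begin{equation}
T_z=z\,\Psi+(1-z)(\chi+\chi'-\mu).
\end{equation}
On the space of $d\times d$ matrices, $\Phi_A$ and $\Phi_{A'}$ are commuting orthogonal projections of rank $d$ whose product has rank one. Hence $\Pi=\Phi_A+\Phi_{A'}-\Phi_A\Phi_{A'}$ is an orthogonal projection of rank $2d-1$, and $T_z$ results from applying $\Pi+z(\mathrm{id}-\Pi)$ to the first half of $\Psi$. Now $\Psi=d^{-1}\sum_xG_x\otimes\overline{G_x}$ for every orthonormal matrix basis $\{G_x\}$. Choosing an eigenbasis of $\Pi$ gives
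\begin{equation}
\|T_0\|_{(1)}=\frac{2d-1}{d}\leq2,\qquad \|T_z\|_{(\infty)}=\frac1d\quad(|z|=1),\qquad \|\mu\|_{(1)}=\|\mu\|_{(\infty)}=\frac1d .
\label{norms}
\end{equation}

Fix a set $J$ of $j$ pairs. Let $X_z$ be the tensor product with $T_z$ on the pairs in $J$ and $\mu$ on the other $m-j$. Define
\[
f(z)=\Tr\big[\Lambda(X_0)\Lambda(X_z)\big],\qquad u_J=\|\Lambda(X_0)\|_2,\qquad v=d^{m/2}\|\Lambda(\omega^{\otimes m})\|_2 .
\]
Then $f$ is a polynomial with $f(0)=u_J^2$. On the whole unit circle, \eqref{holder} and \eqref{norms} give
\begin{equation}
|f(z)|\leq a^2,\qquad a=(2/d)^{j/2}\,d^{-(m-j)}.
\label{circle}
\end{equation}

A second bound holds on the arc $|\arg z|\leq2\pi/101$, where $|1-z|\leq1/15$. Comparing eigenvalues in the Bell basis, we find there
\[
|T_z|\leq\Psi+\tfrac1{15}(\chi+\chi'+\mu)=\tfrac65\,\omega,\qquad\mu\leq18\,\omega .
\]
Expand $X_z=\sum_gc_g\Psi_g$ and $\omega^{\otimes m}=\sum_gw_g\Psi_g$ in tensor products $\Psi_g$ of Bell projectors. Then $|c_g|\leq\kappa w_g$ with $\kappa=(6/5)^j18^{m-j}$. All the numbers $\Tr[\Lambda(\Psi_g)\Lambda(\Psi_{g'})]$ are nonnegative, so
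\[
\|\Lambda(X_z)\|_2^2=\sum_{g,g'}\overline{c_g}\,c_{g'}\Tr[\Lambda(\Psi_g)\Lambda(\Psi_{g'})]\leq\kappa^2\|\Lambda(\omega^{\otimes m})\|_2^2 .
\]
By the Cauchy--Schwarz inequality, on the arc we have
\begin{equation}
|f(z)|\leq u_J\,b,\qquad b=\kappa\,d^{-m/2}v .
\label{arc}
\end{equation}

Since $\ln|f|$ is subharmonic, $\ln|f(0)|$ is at most its average over the unit circle. The arc occupies a fraction $2/101$ of the circle, so \eqref{circle} and \eqref{arc} yield $u_J^2\leq a^{198/101}(u_Jb)^{2/101}$. It follows that
\begin{equation}
u_J\leq a^{0.99}\,b^{0.01}=v^{0.01}\Big[\sqrt{2/d}\;(18/25)^{0.005}\Big]^j\Big[18^{0.01}d^{-0.995}\Big]^{m-j}.
\end{equation}
Finally, $\tau=\frac{d-1}{2d}T_0+\frac{d+1}{2d}\mu$, with coefficients at most $\frac12$ and $1$. Expanding $\tau^{\otimes m}$ and using the triangle inequality,
\[
\|\Lambda(\tau^{\otimes m})\|_2\leq\sum_J2^{-|J|}u_J\leq\frac{v^{0.01}}{(2d)^{m/2}}\Big[(18/25)^{0.005}+\sqrt2\;18^{0.01}d^{-0.495}\Big]^m .
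\]
For $d=10^8$ the two terms in the bracket are smaller than $0.9984$ and $0.0002$. Their sum is below $e^{-0.0014}$, and squaring gives \eqref{purity}.

\paragraph{Exact destruction.}
Let $n\geq1$ be arbitrary and suppose that $\sigma=\Lambda(\rho^{\otimes n})$ is separable. The only consequence of separability that we use is
\begin{equation}
\langle\phi|\sigma|\phi\rangle\leq d^{-m}\quad\text{for every maximally entangled }|\phi\rangle\in\mathbb C^{d^m}\otimes\mathbb C^{d^m}.
\label{fef}
\end{equation}
From $\rho^{\otimes n}\geq p^n\omega^{\otimes m}$ we get $\Lambda(\omega^{\otimes m})\leq p^{-n}\sigma$. Moreover, $\Lambda(\omega^{\otimes m})$ is a mixture of maximally entangled states. Therefore
\[
\Tr\big[\Lambda(\omega^{\otimes m})^2\big]\leq p^{-n}\Tr\big[\Lambda(\omega^{\otimes m})\,\sigma\big]\leq e^{m/20}d^{-m},
\]
and \eqref{purity} gives
\begin{equation}
-\ln\Tr\big[\Lambda(\tau^{\otimes m})^2\big]\geq m\,[\ln(2d)+0.0023].
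\label{renyi}
\end{equation}

Write $\rho^{\otimes n}=\E\,\rho_s$. Here $s$ is a random set containing each of the $n$ copies independently with probability $p$, and $\rho_s$ has $\omega^{\otimes k}$ on the copies in $s$ and $\tau^{\otimes k}$ on the others. By \eqref{tau}, $\Lambda(\rho_s)\leq d^{3k|s|}\Lambda(\tau^{\otimes m})$. Since $0\leq X\leq X'$ implies $\Tr X^2\leq\Tr X'^2$, concavity and \eqref{renyi} give
\[
S(\sigma)\geq\E\big\{-\ln\Tr[\Lambda(\rho_s)^2]\big\}\geq m\,[\ln(2d)+0.0023-6p\ln d].
\]
On the other hand, \eqref{mix} and \eqref{tau} give $S(\rho)\leq h(p)+k\,[\ln(2d)+10^{-6}+2p\ln d]$. Subtracting,
\begin{equation}
\frac{I(\rho^{\otimes n})-I(\sigma)}{n}\geq k\,\big[0.0023-10^{-6}-8p\ln d\big]-h(p).
\end{equation}
The right-hand side depends on neither $n$ nor $\Lambda$. For large $k$ it exceeds $0.002\,k$, which is larger than $10^{-4}\ln D$. This completes the proof of Result~2. \hfill$\square$

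\paragraph{Consequences.}
The conjecture of Ref.~\cite{GPW} is false. The bound \eqref{symflow} applies to all $n$, the error tends to zero along the full sequence, and the lower bound holds for every $n$. The choice between upper and lower limits is therefore immaterial. Pure local ancillas do not close the gap either, because the norms in \eqref{holder} and the overlap bound \eqref{fef} are unaffected by local isometries.

Result~2 also explains why the convex roof used in Ref.~\cite{CA} came without a monitoring. Since $\mathcal I_0(\rho)>E_F(\rho)$, no composition or mixture of unrevealed local measurements, on any number of copies, can make \eqref{rho} separable with a flow of $E_F(\rho)$ per copy.

In fact, $\mathcal I_0$ is not an entanglement measure. It is not convex, because $\mathcal I_0(\tau^{\otimes k})=0$ and $p\,\mathcal I_0(\omega^{\otimes k})\leq p\ln D$. It can also grow under a local operation. Give the first party a classical bit recording which term of \eqref{rho} is present. Dephasing only the term $\omega^{\otimes k}$ is then an exact monitoring with flow at most $p\ln D$. Discarding that bit raises $\mathcal I_0$ from at most $D^{-1/400}$ to at least $10^{-4}\ln D$.

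\subsection{Steering and Bell nonlocality}

Tensor powers of a Bell-local state can be nonlocal~\cite{Pal}. In an asymptotic theory it is therefore natural to call a state free when \emph{all its tensor powers} are Bell local or, for steering~\cite{WJD}, unsteerable. With local unitaries, both theories satisfy (i)--(iii). Result~1 then identifies their noise costs with information flows.

\emph{The bounds on $\mathcal R$ and $\mathcal I_0$ in \eqref{main} hold in both theories, for the same states.} The upper bound carries over because separable states are free. For the lower bound we use the theorem of Cavalcanti, Ac\'in, Brunner, and V\'ertesi~\cite{CABV}: if a state on $\mathbb C^r\otimes\mathbb C^r$ has overlap larger than $1/r$ with a maximally entangled state, then some tensor power of it violates a Bell inequality. As unsteerable states are Bell local, the free states of both theories obey \eqref{fef}, and the proof in Sect.~\ref{sec:ent} applies unchanged.

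For pure states there is no gap. In all three theories,
\begin{equation}
\mathcal R(\psi)=\mathcal I_0(\psi)=S(\psi_{\mathcal B}),
\label{pure}
\end{equation}
which for entanglement is known from Ref.~\cite{GPW}. Measuring in the Schmidt basis gives $\mathcal I_0(\psi)\leq S(\psi_{\mathcal B})$. For the converse, recall that $e^{-H_{\min}(\mathcal A|\mathcal B)}$ equals $\dim\mathcal A$ times the largest overlap with a maximally entangled state that can be reached by a channel on $\mathcal B$~\cite{KRS}. Local channels preserve many-copy locality, so by Ref.~\cite{CABV} every free state $\sigma$ has $H_{\min}(\mathcal A|\mathcal B)\geq0$. The conditional von Neumann entropy is at least $H_{\min}$~\cite{TCR}, whence $S(\sigma)\geq S(\sigma_{\mathcal B})$. If $\xi=\Lambda(\psi^{\otimes n})$ is within $\varepsilon$ of $\sigma$, then \eqref{fannes} and concavity give
\[
S(\xi)+\varepsilon n\ell+2\ln2\geq S(\xi_{\mathcal B})\geq nS(\psi_{\mathcal B}).
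\]
Thus $\mathcal I(\psi)\geq S(\psi_{\mathcal B})$, and \eqref{pure} follows from Result~1.

\section{Concluding remarks}

The noise needed to erase a resource equals the information lost in the erasure, provided that a vanishing error is allowed. In this form the principle of Ref.~\cite{CA} applies to mixed-state entanglement and to many-copy steering and Bell nonlocality. With exact destruction it remains valid for coherence, irreality, and discord, but it fails for these three resources, and the conjecture of Ref.~\cite{GPW} fails with it. An exact monitoring must remove the entanglement of exponentially rare components, and by \eqref{purity} local noise cannot do this without adding entropy to the typical ones.

Several questions remain. The formula in Result~1 is regularized, and we have not decided whether the catalyst-free cost $\mathcal R$ equals the regularized relative entropy of entanglement, or whether it is monotone under local operations. Our examples have very large dimension, and it would be useful to know whether a gap already occurs for two qubits. Finally, our monitorings use shared randomness but no communication, so the corresponding question for the thermodynamical erasure cost of Ref.~\cite{H05} is not addressed here.

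\end{document}
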